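# The Infinite-Dimensional Irreducible Weight Modules for the $q$-Onsager Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a nonzero complex number that is not a root of unity. The $q$-Onsager algebra $O_q$ has two generators $A,B$, subject to the $q$-Dolan/Grady relations. Call an $O_q$-module a weight module if $A$ acts diagonalizably with finite-dimensional eigenspaces. We classify the infinite-dimensional irreducible weight modules. They form two families. A module in the first family has a highest weight, and its eigenspace dimensions have generating function $(1-t)^{-r}\prod_j(1+t+\cdots+t^{d_j})$. A module in the second family is, in a unique way, the tensor product of a doubly infinite Askey–Wilson module and a finite-dimensional module attached to a Drinfel'd polynomial. This extends the classification of tridiagonal pairs of $q$-Racah type to infinite diameter.

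## 1 Introduction

The $q$-Onsager algebra $O_q$ arose from $Q$-polynomial distance-regular graphs [21] and from integrable models with boundary [2]. It is a coideal subalgebra of the quantum loop algebra of $\mathfrak{sl}_2$ [3, 14], and it embeds in the algebra $\square_q$ [22].

The finite-dimensional irreducible $O_q$-modules on which both generators are diagonalizable correspond to the tridiagonal pairs [12] of $q$-Racah type. Ito and Terwilliger [13] classified them. They realized each one on a tensor product of evaluation modules, and deduced a product formula for the eigenspace dimensions.

Much less is known in infinite dimension. Terwilliger [21, Section 5] obtained an irreducible module from the Askey–Wilson polynomials, and left the general theory open. If the eigenspaces of one generator have dimension one, then the work of Leonard [15] and Grünbaum–Haine [10, 11] leads to the Askey–Wilson recurrence. Baseilhac and Martin [5] built modules from multivariable orthogonal polynomials. Motivated by $O_q$, Post and Terwilliger [18] constructed an infinite-dimensional irreducible $\square_q$-module and characterized it by a vanishing condition. To our knowledge, no classification has been given that allows eigenspaces of higher dimension. The present paper gives one.

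To state the results, fix a nonzero $q\in\mathbb C$ that is not a root of unity. Write $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $\theta(z)=z+z^{-1}$. The algebra $O_q$ has generators $A,B$ and relations
$$\begin{aligned}
A^3B-[3]A^2BA+[3]ABA^2-BA^3&=(q^2-q^{-2})^2(BA-AB),\\
B^3A-[3]B^2AB+[3]BAB^2-AB^3&=(q^2-q^{-2})^2(AB-BA).
\end{aligned}\tag{1.1}$$
A *weight module* is an $O_q$-module on which $A$ is diagonalizable with finite-dimensional eigenspaces. On an infinite-dimensional irreducible weight module, the eigenvalues of $A$ are distinct scalars $\theta_i=\theta(aq^{2i})$, where $i$ ranges over $\mathbb N=\{0,1,\ldots\}$ or over $\mathbb Z$. Accordingly we call the irreducible module *semi-infinite* or *bi-infinite*.

An $O_q$-module can be tensored with the evaluation module $W_d(\zeta)$ of the quantum loop algebra, which has dimension $d+1$.

We first describe the semi-infinite modules. A *datum of degree* $N\in\mathbb N$ is a pair $(a,\mathbf m)$, where $a\ne0$ and $\mathbf m$ is a multiset of $2N+2$ scalars with product $a^2q^{-2N}$. It is *admissible* if $a^2\notin\{q^{-2},q^{-4},\ldots\}$. Two members $m,m'$ of $\mathbf m$ form a *resonant pair of length* $d\in\mathbb N$ if $mm'=q^{-2d-2}$.

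Suppose that an admissible datum has a resonant pair; this forces $N\ge1$. Choose a resonant pair $m,m'$ of least length $d$. Record the module $W_d(mq^{d+1})$, and pass to the admissible datum $(aq^d,\mathbf m\setminus\{m,m'\})$. Repeating this step, we record modules $W^{(1)},\ldots,W^{(n)}$ and lengths $d_1,\ldots,d_n$. We end with a datum $(a^\circ,\mathbf m^\circ)$ of degree $r=N-n$ that has no resonant pair.

**Theorem 1.1.** *To each admissible datum there is attached an irreducible weight module $L(a,\mathbf m)$, such that the following hold.*

1. *$L(a,\mathbf m)\cong L(a^\circ,\mathbf m^\circ)\otimes W^{(n)}\otimes\cdots\otimes W^{(1)}$.*
2. *The eigenvalues of $A$ are among $\theta(aq^{2i})$, $i\in\mathbb N$, and their multiplicities $\rho_i$ satisfy*
$$\sum_{i\in\mathbb N}\rho_it^i=\frac1{(1-t)^r}\prod_{j=1}^n(1+t+\cdots+t^{d_j}).$$
3. *The map $(a,\mathbf m)\mapsto L(a,\mathbf m)$ is a bijection from the admissible data with $r\ge1$ and no resonant pair of length $0$, to the isomorphism classes of semi-infinite modules.*

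An explicit basis for $L(a^\circ,\mathbf m^\circ)$ appears in Note 8.5.

Next we describe the bi-infinite modules. For $\alpha,\beta,\gamma,\omega\in\mathbb C$ define
$$\begin{aligned}
\Lambda(y)&=(y^2-4)(y^2+\beta y+\omega)+\alpha^2+\gamma^2+\alpha\gamma y,\\
\Delta_M(y)&=(y^2-4)(y^2-\gamma y+\omega)+\alpha^2+\beta^2-\alpha\beta y.
\end{aligned}\tag{1.2}$$
Pick $a\neq0$ with $a^2\notin q^{2\mathbb Z}$, and put $y_i=\theta(aq^{2i-1})$. Assume that $\Lambda(y_i)\ne0$ for all $i\in\mathbb Z$. The *Askey–Wilson module* $M=M(a;\alpha,\beta,\gamma,\omega)$ has a basis $\{v_i\}_{i\in\mathbb Z}$ with
$$Av_i=\theta_iv_i,\qquad Bv_i=v_{i+1}+\frac{\gamma\theta_i+[2]\alpha}{\theta_i^2-[2]^2}\,v_i+\frac{\Lambda(y_i)}{(y_i^2-4)(y_i^2-[2]^2)}\,v_{i-1}.\tag{1.3}$$
Its isomorphism class determines, and is determined by, $\alpha,\beta,\gamma,\omega$ and the set $a^{\pm1}q^{2\mathbb Z}$.

The *string* of $W=W_d(\zeta)$ is the $d$-element set $\{\zeta q^{d-1},\zeta q^{d-3},\ldots,\zeta q^{1-d}\}$. Let $P_W(y)=\prod(y-\theta(m))$, where $m$ ranges over the string. Given a monic polynomial $P$, choose an evaluation module $W$ of largest dimension such that $P_W$ divides $P$. Repeat with $P/P_W$ until the quotient is $1$. Let $W_P$ be the tensor product of the chosen modules, in the order chosen.

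**Theorem 1.2.** *Let $M$ be an Askey–Wilson module, and let $P$ be a monic polynomial coprime to $\Delta_M$.*

1. *The module $M\otimes W_P$ is irreducible and bi-infinite, and up to isomorphism it depends only on $M$ and $P$. Every eigenspace of $A$ has dimension $\dim W_P$.*
2. *Every bi-infinite module arises in this way, and it determines $P$ and the isomorphism class of $M$.*

**Corollary 1.3.** *An irreducible weight module on which $B$ has an eigenvector is finite-dimensional.*

On an irreducible module, $A$ is automatically diagonalizable if it has an eigenvalue outside the set $\{\pm\theta(q^n)\}_{n\in\mathbb Z}$. We do not treat the modules on which $A$ fails to be diagonalizable.

Our main outside tool is Terwilliger's theorem [23] that the alternating generators of Baseilhac and Shigechi [6] can be realized in $O_q$. From it we obtain $K$-matrices, which behave under tensor products as in Sklyanin [20]; see also [4]. Several other ideas have precedents. Rationality of $K$-matrices is deduced from generic irreducibility, as is done for finite-dimensional modules [1]. Resonant pairs are removed in order of length, as in Molev's work on twisted Yangians [17]. The division into two families parallels the theory of Fernando [9] and Mathieu [16], and its extension to current algebras [7]. The main new steps are the irreducibility criterion in Theorem 6.1, the dimension count in Proposition 8.4, and the determinant argument of Section 9.

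Sections 2–4 contain preliminaries on eigenvalues, tensor products, and alternating generators. Sections 5 and 6 concern $K$-matrices and irreducibility. Sections 7 and 8 prove Theorem 1.1. Sections 9–11 prove Theorem 1.2 and Corollary 1.3.

## 2 Preliminaries

We work over $\mathbb C$. Write $h=q-q^{-1}$, $[S,T]=ST-TS$ and $[S,T]_q=qST-q^{-1}TS$. An irreducible $O_q$-module has countable dimension, so its endomorphisms are scalars. A series of operators preserves a subspace if all its coefficients do. Inequalities between power series are coefficientwise.

For an $O_q$-module $V$ and $b\ne0$, let $V_b=V_{1/b}$ be the kernel of $A-\theta(b)$.

**Lemma 2.1.** *An infinite-dimensional irreducible weight module is semi-infinite with $a^2\notin\{q^{-2},q^{-4},\ldots\}$, or bi-infinite with $a^2\notin q^{2\mathbb Z}$.*

*Proof.* For $v\in V_b$, the first relation in (1.1) reads
$$(A-\theta(bq^{-2}))(A-\theta(b))(A-\theta(bq^2))Bv=0.$$
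Form a graph on $\mathbb C$ by joining $\theta(b)$ to $\theta(bq^2)$ whenever these differ. The component of $\theta(b)$ is a two-way infinite path if $b^2\notin q^{2\mathbb Z}$, and a one-way infinite path otherwise. The eigenvalues of $A$ form an infinite connected subset. The conditions on $a$ say that the $\theta_i$ are distinct. ∎

The same equation shows that $\sum_{i\in\mathbb Z}V_{bq^{2i}}$ is a submodule when $b^2\notin q^{2\mathbb Z}$. This justifies the comment below Corollary 1.3.

Let $V$ be a weight module and $T\in\operatorname{End}(V)$. Given $b$, we write $T^+,T^0,T^-$ for the components of $T|_{V_b}$ in $V_{bq^2},V_b,V_{bq^{-2}}$. We use $T^\pm$ only when the target eigenvalue differs from $\theta(b)$. Replacing $b$ by $1/b$ swaps $T^+$ and $T^-$.

## 3 Evaluation modules and tensor products

Let $\mathcal L$ be the quantum loop algebra of $\mathfrak{sl}_2$, with Chevalley generators $E_i,F_i,k_i^{\pm1}$ $(i=0,1)$ and $k_0k_1=1$. We use the coproduct for which $k_i$ is grouplike and
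$$E_i\mapsto E_i\otimes k_i+1\otimes E_i,\qquad F_i\mapsto F_i\otimes1+k_i^{-1}\otimes F_i.$$
Let $V$ be an $O_q$-module and $W$ an $\mathcal L$-module. By the coideal property [3, 14], $V\otimes W$ is an $O_q$-module on which $A,B$ act as
$$A\otimes k_1+1\otimes h(E_1-q^{-1}F_1k_1),\qquad B\otimes k_0+1\otimes h(E_0-q^{-1}F_0k_0).\tag{3.1}$$
This tensor product is associative.

**Definition 3.1.** Pick nonzero $\lambda,\zeta$ and a square root of $\lambda$. On $\mathbb C[[x]]$ define
$$(\kappa f)(x)=\lambda^{1/2}f(x/q),\quad k=\kappa^2,\quad hE=x^{-1}(1-\lambda^{-1}k),\quad hF=qx(\lambda-k^{-1}).$$
Let $E_1,F_1,k_1,E_0,F_0$ act as $E,F,k,\zeta F,\zeta^{-1}E$. This gives an $\mathcal L$-module $W(\lambda,\zeta)$. Its *ends* are
$$s=\zeta/(q\lambda),\qquad s'=q\lambda\zeta.$$
For $\lambda=q^d$, the polynomials of degree at most $d$ form the submodule $W_d(\zeta)$, with string $\{sq^2,\ldots,sq^{2d}\}$.

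Identify $W_1(z)$ with $\mathbb C^2$ using the basis $e_0=1$, $e_1=qx$. Then $A,B$ act on $V\otimes W_1(z)$ as
$$\mathsf A=\begin{pmatrix}qA&h\\-h&q^{-1}A\end{pmatrix},\qquad \mathsf B(z)=\begin{pmatrix}q^{-1}B&-h/z\\hz&qB\end{pmatrix}.$$
Define
$$J=\begin{pmatrix}A&1\\-1&0\end{pmatrix},\qquad \eta_b=e_0-be_1.$$
Then $\mathsf A=qJ+q^{-1}J^{-1}$. On $V_b\otimes\eta_b$ we have $J=b^{-1}$ and $\mathsf A=\theta(b/q)$.

We use three facts from [8]. The Grothendieck ring of finite-dimensional $\mathcal L$-modules of type 1 is commutative. The dual of $W_1(m)$ has the form $W_1(m')$. For $d\ge1$,
$$[W_d(\zeta)]\,[W_1(\zeta q^{\mp(d+1)})]=[W_{d+1}(\zeta q^{\mp1})]+[W_{d-1}(\zeta q^{\pm1})].\tag{3.2}$$

For $W=W(\lambda,\zeta)$ or $W_d(\zeta)$, the usual $R$-matrices are
$$R(z)=\begin{pmatrix}qz\kappa-\zeta\kappa^{-1}&h\zeta F\kappa\\hzE\kappa^{-1}&qz\kappa^{-1}-\zeta\kappa\end{pmatrix},\qquad
\bar R(z)=\begin{pmatrix}z\kappa^{-1}-q\zeta\kappa&-h\zeta F\kappa\\-hzE\kappa^{-1}&z\kappa-q\zeta\kappa^{-1}\end{pmatrix}.$$
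One checks on generators that $R(z)\colon W\otimes W_1(z)\to W_1(z)\otimes W$ is an $\mathcal L$-homomorphism. Moreover $\bar R(z)R(z)=R(z)\bar R(z)=q(z-s)(z-s')$, so $\bar R(z)$ is a homomorphism in the opposite direction.

**Lemma 3.2.** *For $W=W_d(\zeta)$ with $d\ge1$, the images of $R(s)$ and $\bar R(s')$ are isomorphic to $W_{d-1}(q\zeta)$ and $W_{d-1}(\zeta/q)$, respectively.*

*Proof.* Each map is nonzero and kills the vector of highest $k_1$-weight. So its image has dimension $d$. Now use (3.2). ∎

Let $\psi\in1+x\mathbb C[[x]]$ be the solution of $(1-x/\lambda)\psi(x)=(1-\lambda x)\psi(x/q^2)$; compare [19]. Write $\psi_b=\psi(bx)$, so that
$$\psi_b-\psi_{b/q^2}=bx(\lambda^{-1}\psi_b-\lambda\psi_{b/q^2}).\tag{3.3}$$
For $\lambda=q^d$ we have $\psi_b=\prod_{j=1}^d(1-bq^{2j-d}x)\in W_d(\zeta)$.

**Lemma 3.3.** *For $v\in V$,*
$$A(v\otimes\psi_b)=\theta(b/\lambda)\,v\otimes\psi_b+\lambda(A-\theta(b))v\otimes\psi_{b/q^2},\tag{3.4}$$
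$$B(v\otimes\psi_b)=\theta(qb/\zeta)\,v\otimes\psi_b+\lambda^{-1}\bigl(B-\theta(qb\lambda^{-1}\zeta^{-1})\bigr)v\otimes\psi_{bq^2}.\tag{3.5}$$
*Moreover*
$$R(z)(\psi_b\otimes\eta_{b/\lambda})=q\lambda^{1/2}(z-s)\,\eta_b\otimes\psi_{b/q}.\tag{3.6}$$

*Proof.* Use $\kappa\psi_b=\lambda^{1/2}\psi_{b/q}$, and eliminate $x^{\pm1}$ by (3.3). ∎

**Lemma 3.4.** *For $0\ne v\in V_b$, the eigenvalues of $A$ on $v\otimes W_d(\zeta)$, with multiplicity, are $\theta(bq^{2j-d})$ for $0\le j\le d$.*

*Proof.* Consider the polynomials $\psi_{bq^{2j}}$ for $0\le j\le d$. At $x=b^{-1}q^{-2j-d-2}$ the $j$th one is nonzero and the later ones vanish. So they form a basis. In this basis $A$ is triangular, by (3.4). ∎

## 4 Some relations

**Proposition 4.1** (Terwilliger [23]). *There exist series in $O_q[[u^{-1}]]$,*
$$\mathcal X_u=Au^{-1}+\cdots,\quad \mathcal Y_u=Bu^{-1}+\cdots,\quad \mathcal G_u=1+\cdots,\quad \mathcal H_u=1+\cdots,$$
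*with the following properties. Write $\mathcal P_u=u\mathcal X_u+[2]\mathcal Y_u$ and $\mathcal Q_u=u\mathcal Y_u+[2]\mathcal X_u$. Then*
$$[A,\mathcal X]=[B,\mathcal Y]=0,\qquad [A,\mathcal Y]=[\mathcal X,B]=h(\mathcal H-\mathcal G),\tag{4.1}$$
$$[A,\mathcal G]_q=[\mathcal H,A]_q=h\mathcal P,\qquad [\mathcal G,B]_q=[B,\mathcal H]_q=h\mathcal Q.\tag{4.2}$$
*For any $\mathbb C$-linear combinations $\mathcal S,\mathcal T$ of $\mathcal X,\mathcal Y,\mathcal G,\mathcal H$,*
$$[\mathcal S_u,\mathcal S_w]=0,\qquad[\mathcal S_u,\mathcal T_w]=[\mathcal S_w,\mathcal T_u].\tag{4.3}$$

Here is the translation. By [23], the alternating central extension is isomorphic to $O_q\otimes\mathbb C[z_1,z_2,\ldots]$, with $\mathcal W_0,\mathcal W_1$ corresponding to $A,B$. Set all $z_n=0$ and $t=-[2]/u$. Our four series are $u^{-1}\mathcal W^-(t)$, $u^{-1}\mathcal W^+(t)$, $\mathcal G(t)/\mathcal G_0$, $\tilde{\mathcal G}(t)/\mathcal G_0$ in the notation of that paper. The relations are [23, Lemma 3.6].

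The next lemma is a form of the reduction rules in [23].

**Lemma 4.2.** *We have*
$$(u-w)[\mathcal X_u,\mathcal G_w]=(1-q^{-2})(\mathcal G_u\mathcal P_w-\mathcal G_w\mathcal P_u),\tag{4.4}$$
$$(u-w)[\mathcal Y_u,\mathcal G_w]=(1-q^{2})(\mathcal G_u\mathcal Q_w-\mathcal G_w\mathcal Q_u).\tag{4.5}$$

*Proof.* By (4.2),
$$q^2A\mathcal G_u\mathcal G_w-q^{-2}\mathcal G_u\mathcal G_wA=h(q\mathcal P_u\mathcal G_w+q^{-1}\mathcal G_u\mathcal P_w).$$
The left side is symmetric in $u,w$. Hence $q[\mathcal P_u,\mathcal G_w]-q[\mathcal P_w,\mathcal G_u]=h(\mathcal G_u\mathcal P_w-\mathcal G_w\mathcal P_u)$. By (4.3), the left side of this is $q(u-w)[\mathcal X_u,\mathcal G_w]$. Using $B$ in place of $A$ gives (4.5). ∎

**Lemma 4.3.** *On a weight module, $\mathcal X$ preserves $V_b$, and $\mathcal Y,\mathcal G,\mathcal H$ send $V_b$ into $V_{bq^{-2}}+V_b+V_{bq^2}$. On $V_b$,*
$$\mathcal Y^\pm=qb^{\pm1}\mathcal G^\pm,\qquad \mathcal H^\pm=q^2b^{\pm2}\mathcal G^\pm,\qquad \mathcal P^0=\theta(b)\mathcal G^0.$$

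*Proof.* Let a prime denote the component from the eigenvalue $\vartheta=\theta(b)$ to another eigenvalue $\vartheta'$. By (4.1) and (4.2), $\mathcal X'=0$ and
$$(\vartheta'-\vartheta)\mathcal Y'=h(\mathcal H'-\mathcal G'),\qquad (q\vartheta'-q^{-1}\vartheta)\mathcal G'=(q\vartheta-q^{-1}\vartheta')\mathcal H'=h[2]\mathcal Y'.$$
Up to sign, this system has determinant $(\vartheta'-\vartheta)(\vartheta'-\theta(bq^2))(\vartheta'-\theta(bq^{-2}))$. Solving it for $\vartheta'=\theta(bq^{\pm2})$ gives the first two formulas. The third is the diagonal part of $[A,\mathcal G]_q=h\mathcal P$. ∎

## 5 The $K$-matrices

From now on $u=\theta(qz)$, so that $\mathbb C((u^{-1}))=\mathbb C((z^{-1}))$. Define
$$\sigma=q^2z-q^{-2}z^{-1},\qquad \pi=u^2-[2]^2=(z-z^{-1})\sigma,$$
$$\mathcal K(z)=\begin{pmatrix}qz\mathcal X+q^{-1}\mathcal Y&\mathcal G\\-\mathcal H&-q^{-1}z^{-1}\mathcal X-q\mathcal Y\end{pmatrix}.$$
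The matrix determines the four series, because
$$\sigma\mathcal X=q\mathcal K_{00}+q^{-1}\mathcal K_{11},\qquad \sigma\mathcal Y=-q^{-1}z^{-1}\mathcal K_{00}-qz\mathcal K_{11}.\tag{5.1}$$
Comparing entries, we find that for any four series, (4.1) and (4.2) are equivalent to
$$\mathcal K\mathsf A=\mathsf A\mathcal K,\qquad \mathcal K\mathsf B(z)=\mathsf B(z^{-1})\mathcal K.\tag{5.2}$$
By (4.1) and (4.2), a solution of (5.2) is determined by its $(0,1)$-entry.

**Definition 5.1.** Let $V$ be a nonzero $O_q$-module. A *$K$-matrix of degree $N$* for $V$ is an operator $K(z)=\sigma^{-1}c\,\mathcal K(z)$ on $V\otimes\mathbb C^2$, with $c\in\mathbb C((u^{-1}))$, such that:

1. $K(z)$ is a Laurent polynomial in $z$;
2. $K_{01}=(z-z^{-1})g(u)$, where $g\in\operatorname{End}(V)[u]$ is monic of degree $N$;
3. $K(z^{-1})K(z)$ is a scalar Laurent polynomial.

The coefficients of $K$ come from $O_q$, so $K$ induces a $K$-matrix on every nonzero subquotient. Two $K$-matrices for $V$ differ by a factor in $\mathbb C(u)$. For $m\ne0$, the map $K(m)\colon V\otimes W_1(m)\to V\otimes W_1(1/m)$ is an $O_q$-homomorphism.

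Write $X,Y,G,H$ for the actions of $c\mathcal X,c\mathcal Y,c\mathcal G,c\mathcal H$. Then $G=\pi g$. By (4.2), both $uX+[2]Y$ and $uY+[2]X$ are polynomials in $u$ divisible by $\pi$. So $X,Y$ are polynomials in $u$. By (4.1) the same holds for $H$, and $\pi$ divides $H=-\sigma K_{10}$. Since $c=u^{N+2}+\cdots$, the extreme terms of $K$ are
$$K(z)=q^Nz^{N+1}J+\cdots+q^{-N}z^{-N-1}J^{-1}.\tag{5.3}$$
Therefore
$$K(z^{-1})K(z)=\Delta(\theta(z)),$$
where $\Delta(y)$ is a monic polynomial of degree $2N+2$.

**Lemma 5.2.** *Suppose $K(m)=0$ and $m\ne\pm1$. Then $K/(u-\theta(qm))$ is a $K$-matrix, and $(y-\theta(m))(y-\theta(q^2m))$ divides $\Delta$.*

*Proof.* Put $u_0=\theta(qm)$ and $\bar m=q^{-2}/m$, so that $u-u_0=qz^{-1}(z-m)(z-\bar m)$. By (5.1), the polynomials $X,Y,G,H$ vanish at $u_0$. So $u-u_0$ divides $\sigma K$. Since $\sigma(\bar m)\ne0$ and $K(m)=0$, it divides $K$. Also $g(u_0)=0$. Finally, the product of $u-u_0$ and its image under $z\mapsto z^{-1}$ is $(\theta(z)-\theta(m))(\theta(z)-\theta(q^2m))$. ∎

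**Lemma 5.3.** *Let $V$ be irreducible, let $d\ge1$, and regard $\zeta$ as an indeterminate.*

1. *The centralizer of $A,B$ in $\operatorname{End}(V\otimes W_d)[\zeta^{\pm1}]$ is $\mathbb C[\zeta^{\pm1}]$.*
2. *If $V$ is a weight module, then over the field $\mathbb C((\zeta^{-1}))$ every endomorphism of $V\otimes W_d(\zeta)$ is scalar.*

*Proof.* Rescale the monomials $x^j$ so that $E,F$ become $\zeta^{1/2}E,\zeta^{-1/2}F$. Then (3.1) becomes
$$\zeta^{1/2}\,1\otimes hE+A\otimes k+O(\zeta^{-1/2}),\qquad \zeta^{1/2}\,1\otimes hF+B\otimes k^{-1}+O(\zeta^{-1/2}).$$
So the leading coefficients of $A,B,A^{d+1},B^{d+1}$ are nonzero multiples of
$$1\otimes E,\qquad1\otimes F,\qquad A\otimes E^d,\qquad B\otimes F^d.$$
These generate the image of $O_q\otimes\operatorname{End}(W_d)$, which acts irreducibly and has scalar centralizer. Thus a centralizing element has scalar leading coefficient. Subtracting the leading term and repeating gives part 1.

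For part 2, note that the generalized eigenspaces of $A$ are finite-dimensional, by Lemma 3.4. So an endomorphism has a nonzero eigenspace $U$ over some field $\mathbb C((\zeta^{-1/2n}))$. The leading coefficients of the vectors in $U$, together with $0$, form a subspace invariant under the four operators above. This subspace is $V\otimes W_d$, so $U$ is dense in the $\zeta^{-1}$-adic topology. The projection onto a generalized eigenspace of $A$ is continuous and preserves $U$. A dense subspace of a finite-dimensional space over a complete field is the whole space. So $U$ contains every generalized eigenspace. ∎

**Proposition 5.4.** *Every irreducible weight module has a $K$-matrix.*

*Proof.* Put $\mathbb K=\mathbb C((u^{-1}))$. By Lemma 4.3, $\mathcal K$ is a $\mathbb K$-linear operator on $V\otimes\mathbb C^2\otimes\mathbb K$. Its leading coefficient $J$ is invertible, and it preserves the generalized eigenspaces of $\mathsf A$. So it is bijective. By Lemma 5.3, the solutions of (5.2) over $\mathbb K$ are the scalar multiples of $\mathcal K$.

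Write the four series as matrices in an eigenbasis for $A$. Then (4.1) and (4.2) are linear equations in the entries, with coefficients in $\mathbb C[u]$. Choose a $\mathbb C(u)$-linear map $\mathbb K\to\mathbb C(u)$ that is nonzero on some entry, and apply it to all the entries. The result is a nonzero solution with rational entries. It must equal $c(\mathcal X,\mathcal Y,\mathcal G,\mathcal H)$ for some $c\in\mathbb K$.

After multiplying $c$ by a polynomial, these four operators send some nonzero vector into $V[u]$. By (4.1) and (4.2), the vectors with this property form a submodule. So every vector has the property. The degrees are bounded by that of $c$, so the four operators lie in $\operatorname{End}(V)[u]$. Multiplying $c$ by $\pi$ and a constant gives conditions 1 and 2 of Definition 5.1. Condition 3 follows from Lemma 5.3. ∎

**Proposition 5.5.** *Let $V$ be irreducible, with a $K$-matrix $K$ of degree $N$. Let $W=W(\lambda,\zeta)$ or $W_d(\zeta)$. Then*
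$$K'(z)=-(q\zeta)^{-1}\bar R(z^{-1})K(z)R(z)$$
*is a $K$-matrix of degree $N+1$ for $V\otimes W$. It satisfies*
$$\Delta'=(y-\theta(s))(y-\theta(s'))\Delta,\qquad g'=(u-\theta(\zeta k))g+(\text{terms raising the degree in }x).$$

*Proof.* Clearly $K'$ is a Laurent polynomial solution of (5.2). The formula for $\Delta'$ follows from the formula for $\bar RR$. Multiplying out, $G'=\sigma K'_{01}$ equals
$$(u-\theta(\zeta k))G-hF(uY+[2]X)+q^{-1}h\zeta Fk(uX+[2]Y)-q^{-2}h^2\zeta F^2kH.$$
This is $\pi g'$, with $g'$ as stated. It remains to show that $G'=c'\mathcal G$ on $V\otimes W$ for some scalar series $c'$.

First let $W=W_d(\zeta)$, with $d\ge1$ and $\zeta$ an indeterminate. Consider any Laurent series solution of (4.1), (4.2) over $\operatorname{End}(V\otimes W)[\zeta^{\pm1}]$, whose third member is $Tu^n+\cdots$. The first two members are $O(u^{n-1})$ by (4.2), and so the fourth is $Tu^n+\cdots$ by (4.1). Now (4.2) gives $[A,T]_q=[T,A]_q$ and $[T,B]_q=[B,T]_q$. So $T$ commutes with $A,B$, and is scalar by Lemma 5.3. Subtracting $Tu^n(\mathcal X,\mathcal Y,\mathcal G,\mathcal H)$ and repeating, we obtain $c'$.

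Now let $\lambda$ be arbitrary. With respect to the monomials $x^j$, each coefficient of $G'$ and of $\mathcal G$ is a banded matrix with entries in $\operatorname{End}(V)[\lambda^{\pm1},\zeta^{\pm1}]$. Let $c'$ be the quotient of the $(x^0,x^0)$-entries of $G'$ and $\mathcal G$. For $\lambda=q^d$ with $d>j$, the series $c'$ is scalar and $G'=c'\mathcal G$ on $V\otimes x^j$. These are polynomial conditions on $\lambda^{\pm1}$, so they hold for every $\lambda$. ∎

## 6 An irreducibility criterion

**Theorem 6.1.** *Let $W=W_d(\zeta)$. Let $V$ be an irreducible module with a $K$-matrix whose polynomial $\Delta$ is coprime to $P_W$.*

1. *The module $V\otimes W$ is irreducible.*
2. *If $\tilde V$ satisfies the same hypothesis and $V\otimes W\cong\tilde V\otimes W$, then $V\cong\tilde V$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $d\ge1$. The scalars $s$ and $1/s'$ have product $q^{-2d-2}$. So their squares cannot both lie in $\{1,q^{-2d-4}\}$. Name them $m,m'$ in such a way that $m^2\notin\{1,q^{-2d-4}\}$.

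Take $K'$ from Proposition 5.5. We claim that $K'(m)$ is nonzero on every nonzero subquotient of $V\otimes W$. Otherwise, by Lemma 5.2, $\theta(q^2m)$ is a root of $(y-\theta(m'))\Delta$. It is also a root of $P_W$, so $\theta(q^2m)=\theta(m')$. This gives $m^2=q^{-2d-4}$ or $d=0$, a contradiction.

Let $U$ be a nonzero proper submodule of $V\otimes W$.

Suppose $m=s$. Then $K'(m)$ factors through $1\otimes R(s)$. The image $Z\cong V\otimes W_{d-1}(q\zeta)$ of the latter map is irreducible by induction. No nonzero vector in $W$ is killed by both $E$ and $F$. So $1\otimes R(s)$ is nonzero on $U\otimes\mathbb C^2$, and maps it onto $Z$. Hence the image of $K'(m)$ equals $K'(m)(U\otimes\mathbb C^2)$, which lies in $U\otimes\mathbb C^2$. Thus $K'(m)$ vanishes on $(V\otimes W)/U$, contrary to the claim.

Suppose $m=1/s'$. Then the image of $K'(m)$ lies in the image $Z\cong V\otimes W_{d-1}(\zeta/q)$ of $1\otimes\bar R(s')$. Again $Z$ is irreducible. Since $EW+FW=W$, it is not contained in $U\otimes\mathbb C^2$. So $Z$ meets $U\otimes\mathbb C^2$ trivially. Thus $K'(m)$ vanishes on $U$, contrary to the claim. This proves part 1.

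In both cases the image of $K'(m)$ is isomorphic to $Z$. In the setting of part 2, the two $K$-matrices on $V\otimes W\cong\tilde V\otimes W$ are proportional, and both are nonzero at $m$. So they have the same image at $m$. Therefore $V\otimes W_{d-1}(\zeta q^{\pm1})\cong\tilde V\otimes W_{d-1}(\zeta q^{\pm1})$ for one choice of sign, and induction applies. ∎

## 7 Highest weight vectors

**Definition 7.1.** Let $V$ be an $O_q$-module and $a\ne0$. A subspace of $V_a$ is *$a$-extremal* if it is preserved by $\mathcal X$ and $\mathcal Y-qa\mathcal G$. An *$a$-flag* is a chain of subspaces $0=U_{-1}\subseteq U_0\subseteq U_1\subseteq\cdots$ such that
$$(A-\theta(aq^{2n}))U_n\subseteq U_{n-1},\qquad BU_n\subseteq U_{n+1}\qquad(n\in\mathbb N).$$

The union of a flag is a submodule.

**Lemma 7.2.** *Let $U_0$ be $a$-extremal. Let $U_{n+1}$ be spanned by the coefficients of $\mathcal G_uv$ for $v\in U_n$. Then the $U_n$ form an $a$-flag.*

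*Proof.* Put $c_n=aq^{2n+1}$. We show by induction that $\mathcal X$ and $\mathcal Y-c_n\mathcal G$ preserve $U_n$. Assume this for $n$, and let $v\in U_n$. Modulo $U_n$,
$$\mathcal P_uv\equiv[2]c_n\mathcal G_uv,\qquad \mathcal Q_uv\equiv uc_n\mathcal G_uv.$$
Substitute this in (4.4) and (4.5), and cancel $u-w$. Modulo $U_{n+1}$ we get
$$\mathcal X_u\mathcal G_wv\equiv0,\qquad \mathcal Y_u\mathcal G_wv\equiv q^2c_n\mathcal G_u\mathcal G_wv.$$
This completes the induction. Since $B$ is a coefficient of $\mathcal Y$, we have $BU_n\subseteq U_{n+1}$.

Finally, suppose that $A$ acts on $U_n/U_{n-1}$ as $\theta(aq^{2n})$. By (4.2), modulo $U_n$,
$$A\mathcal G_uv\equiv\bigl(q^{-2}\theta(aq^{2n})+q^{-1}h[2]c_n\bigr)\mathcal G_uv=\theta(aq^{2n+2})\mathcal G_uv.\qquad∎$$

This proof applies to any four series of operators that have the properties listed in Proposition 4.1.

**Lemma 7.3.** *Let $V$ be semi-infinite, with eigenvalues $\theta(aq^{2i})$, $i\in\mathbb N$. Then $V_a$ is $a$-extremal and has dimension one.*

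*Proof.* The first assertion follows from Lemma 4.3. Put $\mathcal Z=\mathcal Y-qa\mathcal G$ and $\mu=a^{-1}-q^2a\ne0$. We compute in $\operatorname{End}(V_a)$. By Lemma 4.3,
$$\mathcal P_u-qa[2]\mathcal G_u=u\mathcal X_u+[2]\mathcal Z_u=\mu\mathcal G^0_u.$$
Put $T=[\mathcal X_u,\mathcal Z_w]$. By (4.3),
$$\mu[\mathcal X_u,\mathcal G^0_w]=[2]T,\qquad \mu^2[\mathcal G^0_u,\mathcal G^0_w]=[2](u-w)T.$$
In (4.4) we may replace $\mathcal P$ by $\mathcal P-qa[2]\mathcal G$. The diagonal part then reads
$$(u-w)[\mathcal X_u,\mathcal G^0_w]=(1-q^{-2})\mu[\mathcal G_u^0,\mathcal G_w^0].$$
So $T=(1-q^{-2})T$, and $T=0$. Thus the coefficients of $\mathcal X$ and $\mathcal Z$ commute on $V_a$, and they have a common eigenvector $v$. The flag obtained from $\mathbb Cv$ by Lemma 7.2 has union $V$. Since the $\theta(aq^{2n})$ are distinct, $V_a=\mathbb Cv$. ∎

**Lemma 7.4.** *Let $V$ be a weight module, and suppose $b^2\notin q^{2\mathbb Z}$. Then $\{v\in V_b:\mathcal G^-v=0\}$ is $b$-extremal.*

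*Proof.* Let $v$ lie in this subspace, so that $\mathcal Y^-v=0$ as well. Put $f=\mathcal G_u^-\mathcal G_w^0v$. We apply three identities to $v$ and take components in $V_{bq^{-2}}$.

The identity $[\mathcal G_u,\mathcal G_w]=0$ shows that $f$ is symmetric in $u,w$. Since $\mathcal P^0=\theta(b)\mathcal G^0$, equation (4.4) gives $\mathcal G^-_w\mathcal X_uv=0$. Hence $[2]\mathcal G_u^-\mathcal Y^0_wv=\theta(b)f$. Now (4.5) gives
$$\bigl(q[2]b^{-1}-\theta(b)\bigr)f=(q^2-1)\theta(b)f,$$
that is, $(b^{-1}-q^2b)f=0$. So $f=0$, and the subspace is preserved by $\mathcal X,\mathcal Y^0,\mathcal G^0$. By Lemma 4.3, $\mathcal Y-qb\mathcal G$ acts on it as $\mathcal Y^0-qb\mathcal G^0$. ∎

**Definition 7.5.** Let $K$ be a $K$-matrix of degree $N$ for $V$. A nonzero $v\in V_a$ is a *highest weight vector with datum* $(a,\mathbf m)$ if
$$K(z)(v\otimes\eta_a)=\phi(z)\,v\otimes\eta_a,\qquad \phi(z)=q^Na^{-1}z^{-N-1}\prod_{m\in\mathbf m}(z-m).$$
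In this case $\Delta(y)=\prod_{m\in\mathbf m}(y-\theta(m))$.

**Lemma 7.6.** *The following hold.*

1. *If $V$ has a $K$-matrix and $\mathbb Cv$ is an $a$-extremal line, then $v$ is a highest weight vector with some datum $(a,\mathbf m)$.*
2. *Two irreducible modules that have highest weight vectors with the same admissible datum are isomorphic.*

*Proof.* We have
$$\sigma(K_{00}-aK_{01})=qzX+q^{-1}(Y-qaG).\tag{7.1}$$
In part 1, it follows that $(K_{00}-aK_{01})v=\phi v$ for some Laurent polynomial $\phi$. The vector $(K-\phi)(v\otimes\eta_a)$ has first coordinate zero and is killed by $\mathsf A-\theta(a/q)$. So it is zero. By (5.3), $\phi$ has the required form.

For part 2, let $v\in V$ and $v'\in V'$ be the given vectors. The elements $1,z$ are linearly independent over $\mathbb C(u)$. So by (7.1), both vectors are eigenvectors for $X$ and $Y-qaG$, with eigenvalues determined by $\phi$. On $V\oplus V'$ take the direct sums of the series $u^{-N-2}(X,Y,G,H)$. They have the properties in Proposition 4.1. By Lemma 7.2 there is an $a$-flag with $U_0=\mathbb C(v,v')$. By admissibility, the $\theta(a)$-eigenspace of its union is $U_0$. So the union contains neither $V$ nor $V'$, and it is the graph of an isomorphism. ∎

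**Lemma 7.7.** *In the setting of Proposition 5.5, let $v$ be a highest weight vector with datum $(a,\mathbf m)$. Then $v\otimes\psi_a$ is a highest weight vector with datum $(a/\lambda,\ \mathbf m\cup\{s,1/s'\})$.*

*Proof.* By (3.4) its eigenvalue is $\theta(a/\lambda)$. By (3.6) and the formula for $\bar RR$,
$$\bar R(z)(\eta_a\otimes\psi_{a/q})=\lambda^{-1/2}(z-s')\,\psi_a\otimes\eta_{a/\lambda}.$$
So $K'(z)$ acts on $v\otimes\psi_a\otimes\eta_{a/\lambda}$ as $q\lambda z^{-1}(z-s)(z-1/s')\phi(z)$. ∎

## 8 The semi-infinite modules

A *realization* of a datum $(a,\mathbf m)$ is an irreducible module with a highest weight vector $v$ for that datum, together with an $a$-flag of finite-dimensional subspaces such that $U_0=\mathbb Cv$. Its *shape* is $\rho(t)=\sum_n\dim(U_n/U_{n-1})t^n$. If the datum is admissible, then a realization is a weight module, and $\rho(t)$ records its eigenspace dimensions.

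**Lemma 8.1.** *Suppose that $(a,\mathbf m)$ has a realization of shape $\rho(t)$. Pick nonzero $m,m'$ and either root $\lambda$ of $q^2\lambda^2mm'=1$. Then $(a/\lambda,\mathbf m\cup\{m,m'\})$ has a realization of shape at most $\rho(t)/(1-t)$.*

*Proof.* Put $\zeta=q\lambda m$, so that $s=m$ and $1/s'=m'$. In $V\otimes W(\lambda,\zeta)$ define
$$U_n'=\sum_{j=0}^nU_j\otimes\psi_{aq^{2j}}.\tag{8.1}$$
By (3.4) and (3.5) this is an $(a/\lambda)$-flag. Also $\dim(U'_n/U'_{n-1})\le\dim U_n$. Take an irreducible quotient of the submodule generated by $v\otimes\psi_a$, with the induced flag, and use Lemma 7.7. ∎

**Proposition 8.2.** *Every datum of degree $N$ has a realization of shape at most $(1-t)^{-N}$.*

*Proof.* By Lemma 8.1 it suffices to treat $\mathbf m=\{m,m'\}$. Take the one-dimensional module with $A=\theta(a)$ and $B=(m+m')/a$. Then (4.1), (4.2) have the solution $X=uA-[2]B$, $Y=uB-[2]A$, $G=H=\pi$. The corresponding $K$-matrix is $zJ-B+z^{-1}J^{-1}$. It acts on $\eta_a$ as $a^{-1}z^{-1}(z-m)(z-m')$. ∎

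For an admissible datum, let $L(a,\mathbf m)$ be a realization. By Lemma 7.6, this module is unique up to isomorphism.

**Proposition 8.3.** *Let $(a,\mathbf m)$ be admissible, and let $m,m'$ be a resonant pair of least length $d$. Put $V=L(aq^d,\mathbf m\setminus\{m,m'\})$. Then*
$$L(a,\mathbf m)\cong V\otimes W_d(mq^{d+1}).$$
*Its shape is $1+t+\cdots+t^d$ times the shape of $V$.*

*Proof.* The string of the second factor is $\{mq^2,\ldots,mq^{2d}\}$. Let $m''$ be a remaining member of $\mathbf m$, and let $1\le j\le d$. If $m''=mq^{2j}$, then $m'',m'$ is resonant of length $d-j$. If $1/m''=mq^{2j}$, then $m'',m$ is resonant of length $j-1$. Both contradict the choice of $d$. So the tensor product is irreducible by Theorem 6.1. By Lemmas 7.6 and 7.7, it is isomorphic to $L(a,\mathbf m)$. The shape follows from Lemma 3.4. ∎

**Proposition 8.4.** *If an admissible datum of degree $N$ has no resonant pair, then $L(a,\mathbf m)$ has shape $(1-t)^{-N}$.*

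*Proof.* Write $\mathbf m=\{m_1,\ldots,m_{2N+2}\}$, and let $\rho(t)$ be the shape. Choose nonzero $p,p'$ such that none of $pp'$, $pm_i^{\pm1}$, $p'm_i^{\pm1}$ lies in $q^{2\mathbb Z}$. For a large integer $D$, put $m_i'=q^{-2D}/m_i$. Apply Lemma 8.1 a total of $N+2$ times, adjoining $p,p'$ and all the $m_i'$. The resulting datum $(a',\mathbf m')$ is admissible, since $a'^2\in pp'q^{2\mathbb Z}$. Hence $L(a',\mathbf m')$ has shape at most $\rho(t)(1-t)^{-N-2}$.

We now compute this shape by Proposition 8.3. There are two kinds of resonant pair in $\mathbf m'$. The pairs $m_i,m'_j$ with $m_i/m_j\in q^{2\mathbb Z}$ are resonant of length $D+O(1)$. Any other resonant pair has the form $m_i',m_j'$ and length $2D+O(1)$.

Consider a coset of $q^{2\mathbb Z}$. The number of remaining $m_i$ in the coset equals the number of remaining $m_j'$ with $m_j$ in the coset, and removing a pair of the first kind preserves this equality. So pairs of the first kind are removed until only $p,p'$ remain. The shape is therefore a product of $2N+2$ factors $1+t+\cdots+t^d$, each with $d=D+O(1)$.

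Letting $D\to\infty$, we obtain $(1-t)^{-2N-2}\le\rho(t)(1-t)^{-N-2}$. By Proposition 8.2, $\rho(t)\le(1-t)^{-N}$. A first coefficient at which the second inequality is strict would violate the first. ∎

*Proof of Theorem 1.1.* Parts 1 and 2 follow from Propositions 8.3 and 8.4. In particular, $L(a,\mathbf m)$ is semi-infinite exactly when $r\ge1$.

Let $V$ be semi-infinite. By Proposition 5.4 and Lemmas 7.3 and 7.6, it is isomorphic to some $L(a,\mathbf m)$. By Proposition 8.3, resonant pairs of length $0$ can be removed without changing the module. This gives surjectivity.

For injectivity, note that the first two eigenvalues determine $a$, and that any highest weight vector spans $V_a$. Consider two data for $V$ with no resonant pair of length $0$. Their functions $\phi,\phi'$ satisfy $p(u)\phi=p'(u)\phi'$ for coprime monic polynomials $p,p'$. If $\theta(qm)$ is a root of $p'$, then $(z-m)(z-q^{-2}/m)$ divides $\phi$. This gives a resonant pair of length $0$. So $p'=1$, and similarly $p=1$. ∎

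**Note 8.5.** Assume that $(a,\mathbf m)$ is admissible with no resonant pair. Start from the one-dimensional module and iterate (8.1), without passing to subquotients. Let $a_0,\ldots,a_N=a$ be the successive values of $a$. The result is spanned by
$$\psi_{a_0q^{2j_1}}\otimes\cdots\otimes\psi_{a_{N-1}q^{2j_N}},\qquad 0\le j_1\le\cdots\le j_N.$$
It has $L(a,\mathbf m)$ as a subquotient, and its shape is at most $(1-t)^{-N}$. So it equals $L(a,\mathbf m)$, and these vectors form a basis. The actions of $A,B$ are given by (3.4) and (3.5).

## 9 The bi-infinite modules have constant multiplicity

Let $V$ be a weight module with a $K$-matrix, and suppose $b^2\notin q^{2\mathbb Z}$. The $\theta(qb)$-eigenspace of $\mathsf A$ is
$$\mathcal E_b=(V_b\otimes\eta_{1/b})\oplus(V_{bq^2}\otimes\eta_{bq^2}).$$
It is preserved by $K(z)$. By Lemma 4.3, the block of $K(z)$ from the first summand to the second is
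$$(b-b^{-1})(z-z^{-1})\,g^+(u).\tag{9.1}$$
Also by Lemma 4.3, $g^+$ has degree at most $N-1$, and its coefficient of $u^{N-1}$ is $(qb)^{-1}B^+$.

**Proposition 9.1.** *Let $V$ be bi-infinite, with a $K$-matrix of degree $N$. Then all eigenspaces of $A$ have the same dimension $\rho$, and the maps $B^\pm$ between them are bijective. For $V_b\neq0$, the polynomial $D(u)=\det g^+(u)|_{V_b}$ has degree $\rho(N-1)$, and*
$$\det K(z)|_{\mathcal E_b}=\Delta(\theta(z))^\rho\,\frac{D(\theta(qz))}{D(\theta(z/q))}.\tag{9.2}$$

*Proof.* By Lemmas 7.2 and 7.4, a nonzero vector in $V_b$ killed by $g^-$ would lie in a submodule whose eigenvalues are among $\theta(bq^{2n})$, $n\in\mathbb N$. So there is no such vector. Replacing $b$ by $1/b$, the same holds for $g^+$.

View $g^+$ as an operator of degree one on $V=\bigoplus_iV_{bq^{2i}}$. Its coefficients commute, because those of $g$ do. So $V_b$ generates a finitely generated module over a polynomial ring whose variables act as these coefficients. This module has finitely many associated primes, and none contains all the variables. Hence $g^+(u_0)$ is injective on $V_b$ for all but finitely many $u_0\in\mathbb C$. So $\dim V_b\le\dim V_{bq^2}$. The reverse inequality holds by symmetry. Thus $D$ is defined, after a choice of bases, and is nonzero.

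On $\mathcal E_b$ we have $K(z)^{-1}=K(z^{-1})/\Delta(\theta(z))$. Let $S$ and $S'$ be the lower left blocks of $K(z)$ and its inverse. Jacobi's identity for complementary minors gives $\det S=\det K(z)\det(-S')$. With (9.1), this is (9.2).

Compare the leading coefficients in (9.2) as $z\to\infty$. On $\mathcal E_b$ we have $\det J=b^\rho(bq^2)^{-\rho}=q^{-2\rho}$. So by (5.3),
$$q^{2\rho(N-1)}=q^{2\deg D}.$$
Since $q$ is not a root of unity, $\deg D=\rho(N-1)$. This says that $B^+$ is bijective. By symmetry, so is $B^-$. ∎

Call a weight module *regular* if its eigenvalues are among $\theta(aq^{2i})$, $i\in\mathbb Z$, where $a^2\notin q^{2\mathbb Z}$, and all the maps $B^\pm$ are bijective. The common dimension of its eigenspaces is its *multiplicity*. Subquotients of a regular module are regular, so it has finite length. The irreducible regular modules are exactly the bi-infinite modules.

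**Lemma 9.2.** *If $V$ is regular, then $V\otimes W_1(m)$ is regular, and it has the same composition factors as $V\otimes W_1(1/m)$.*

*Proof.* We have $k^{-1}\eta_c=q^{-1}\eta_{q^2c}$. So the component $\mathcal E_b\to\mathcal E_{bq^2}$ of $\mathsf B(m)$ is block triangular. Its diagonal blocks are multiples of $B^+$, and the multipliers are nonzero because $b^2\ne1$. Hence this component is bijective. Replacing $b$ by $1/b$ handles the other direction.

For the second assertion we may assume that $V$ is irreducible. For $T\in O_q$ acting on $V\otimes W_1(z)$, the trace of the diagonal block on $\mathcal E_b$ is a Laurent polynomial in $z$. It is invariant under $z\mapsto1/z$, since $K(z)$ is invertible for almost all $z$. Every composition factor has the eigenvalue $\theta(qb)$. So by the Jacobson density theorem, these traces determine the composition factors. ∎

**Proposition 9.3.** *Let $V$ be bi-infinite. Then either $V$ has a $K$-matrix of degree $1$, or $V$ embeds in some $V'\otimes W_1(m')$, where $V'$ is bi-infinite of smaller multiplicity.*

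*Proof.* Take a $K$-matrix of least degree $N$. By Proposition 9.1, $N\ge1$. Assume $N\ge2$. The fraction in (9.2) tends to $q^{2\rho(N-1)}$ at $\infty$ and to $q^{-2\rho(N-1)}$ at $0$. So it is nonconstant, and vanishes at some $m\ne0$. It is inverted by $z\mapsto1/z$, so $m\ne\pm1$. By Lemma 5.2 and the choice of $N$, we have $K(m)\ne0$.

Let $e$ be the order of $\Delta(\theta(z))$ at $m$. Let $e_1,\ldots,e_{2\rho}$ be the exponents in the Smith normal form of $K(z)|_{\mathcal E_b}$ at $m$. Each $e_i\le e$, since $\Delta(\theta(z))K(z)^{-1}$ has no pole at $m$. By (9.2), $\sum e_i>\rho e$. So more than $\rho$ of the $e_i$ are positive, and $K(m)$ has rank less than $\rho$ on $\mathcal E_b$.

Thus the image of $K(m)$ is a nonzero regular module of multiplicity less than $\rho$. Let $V'$ be an irreducible quotient of it. The surjection $V\otimes W_1(m)\to V'$ gives by adjunction a nonzero map $V\to V'\otimes W_1(m)^*$. ∎

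## 10 The Askey–Wilson modules

**Lemma 10.1.** *Let $V$ be an irreducible weight module with a $K$-matrix of degree $1$. Assume that its eigenvalues are among $\theta(aq^{2i})$, $i\in\mathbb Z$, where $a^2\notin q^{2\mathbb Z}$. Then there exist scalars $\alpha,\beta,\gamma,\omega$ such that $\Delta$ is the polynomial $\Delta_M$ of (1.2), and on each eigenspace $V_b$,*
$$B^0=\frac{\gamma\theta(b)+[2]\alpha}{\theta(b)^2-[2]^2},\qquad B^+B^-=\frac{\Lambda(y)}{(y^2-4)(y^2-[2]^2)},\qquad y=\theta(b/q).$$

*Proof.* The matrix $K(\pm1)$ is diagonal and commutes with $\mathsf A$ and $\mathsf B(\pm1)$. So it is scalar. By (5.1), $X$ and $Y$ are scalar at $u=\pm[2]$. They are quadratic in $u$ with leading coefficients $A,B$. Since $\pi$ divides $uX+[2]Y$ and $uY+[2]X$, there exist scalars $\alpha,\beta$ such that
$$X=\pi A+\alpha u-[2]\beta,\qquad Y=\pi B+\beta u-[2]\alpha.$$
Write $G=\pi(u+C)$ and $H=\pi(u+C')$. Then (4.1), (4.2) give $[A,B]=h(C'-C)$ and
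$$[A,C]_q=[C',A]_q=h([2]B+\alpha),\qquad [C,B]_q=[B,C']_q=h([2]A+\beta).$$
Eliminating $C'$, we find that $h^{-1}[B,A]_q-[2]C$ commutes with $A,B$. So it is a scalar $\gamma$. We have arrived at Zhedanov's Askey–Wilson relations [24]. Their diagonal parts on $V_b$ include
$$\theta(b)C^0=[2]B^0+\alpha,\qquad \theta(b)B^0=[2]C^0+\gamma.$$
These determine $C^0$ and give the stated value of $B^0$.

Put $c=b/q$. The diagonal block of $K(z)$ on $V_b\otimes\eta_b$ is $K^0_{00}-bK^0_{01}$. By the above, it equals
$$\varphi(z)=(z-z^{-1})\Bigl(\frac zc-\frac cz-\frac{\gamma+\alpha c}{c-c^{-1}}\Bigr)+\alpha z-\beta.$$
Using (9.1) in both directions, the corresponding block of $K(z^{-1})K(z)$ is
$$\Delta(\theta(z))=\varphi(z)\varphi(z^{-1})+(z-z^{-1})^2\bigl(\theta(c)^2-[2]^2\bigr)B^+B^-.$$
Hence $\Delta(\pm2)=(\alpha\mp\beta)^2$, and the cubic coefficient of $\Delta$ is $-\gamma$. So $\Delta=\Delta_M$ for a unique $\omega$. Expanding, we obtain
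$$\Delta_M(\theta(z))-\varphi(z)\varphi(z^{-1})=(z-z^{-1})^2\,\frac{\Lambda(\theta(c))}{\theta(c)^2-4}.$$
This gives $B^+B^-$. ∎

**Proposition 10.2.** *The formulas (1.3) define an irreducible $O_q$-module $M$. It has a $K$-matrix of degree $1$ with polynomial $\Delta_M$. Every bi-infinite module with a $K$-matrix of degree $1$ has this form.*

*Proof.* The relations (1.1) are classical for this recurrence [11], but we can also deduce them as follows. They amount to identities that are rational in $aq^{2i}$ and polynomial in $\alpha,\beta,\gamma,\omega$. Let $\Omega\subseteq\mathbb C^4$ be the Zariski closed set of parameters for which they hold identically in $a$.

Take a datum of degree $1$ with no resonant pair and $a^2\notin q^{2\mathbb Z}$. By Proposition 8.4 and Lemma 10.1, the module $L(a,\mathbf m)$ is given by (1.3) for $i\ge0$. So its parameters lie in $\Omega$, and they satisfy $\Delta_M=\prod_{m\in\mathbf m}(y-\theta(m))$. These polynomials are dense among the monic quartics. So $\Omega$ has dimension four, and $\Omega=\mathbb C^4$.

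The module $M$ is irreducible because the off-diagonal entries in (1.3) are nonzero. It has multiplicity one, so it has a $K$-matrix of degree $1$ by Proposition 9.3. The scalars $B^0$ and $B^+B^-$ determine $\alpha,\beta,\gamma,\omega$. So $\Delta=\Delta_M$ by Lemma 10.1.

Conversely, let $V$ be bi-infinite with a $K$-matrix of degree $1$, and pick $0\ne v\in V_a$. By Proposition 9.1 and Lemma 10.1, the vectors $v_i=(B^+)^iv$, $i\in\mathbb Z$, satisfy (1.3) with all $\Lambda(y_i)\ne0$. They span a submodule, which must be $V$. ∎

A regular module of multiplicity one is determined by its eigenvalues and the scalars $B^0$, $B^+B^-$. This gives the isomorphism criterion stated below (1.3).

**Lemma 10.3.** *If $\Delta_M(\theta(m))=0$, then $M\otimes W_1(m)$ has two composition factors, and both are Askey–Wilson modules.*

*Proof.* The module is regular of multiplicity two. By Propositions 9.3 and 10.2, it suffices to show that it is reducible. Recall that $K_{01}=(z-z^{-1})(u+C)$ and $C^+\ne0$.

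Suppose $m\ne\pm1$. Then $K(m)$ and $K(1/m)$ are nonzero, and $K(m)K(1/m)=0$. So the kernel of $K(m)$ is a nonzero proper submodule.

Suppose $m=\pm1$. Then $K(m)$ is a scalar with square zero, so $K(m)=0$. Differentiating (5.2) shows that the derivative of $K$ at $m$ is an endomorphism of $M\otimes W_1(m)$. Its $(0,1)$-entry is nonzero, so it is not scalar. ∎

## 11 The classification of the bi-infinite modules

**Definition 11.1.** A *standard product* is a module $M\otimes W^{(1)}\otimes\cdots\otimes W^{(n)}$, where $M$ is an Askey–Wilson module and the $W^{(j)}$ are evaluation modules with ends $s_j,s_j'$, such that each $P_{W^{(j)}}$ is coprime to
$$\Delta_M\prod_{i<j}(y-\theta(s_i))(y-\theta(s_i')).$$

By Proposition 5.5 and Theorem 6.1, a standard product is irreducible. By (3.2) and Lemma 9.2 it is bi-infinite, and by Lemma 3.4 its multiplicity is $\prod_j\dim W^{(j)}$. If $P$ is coprime to $\Delta_M$, then $M\otimes W_P$ is standard; otherwise one of the strings chosen for $W_P$ could be made longer.

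**Proposition 11.2.** *If two standard products are isomorphic, then their Askey–Wilson factors are isomorphic. Their evaluation factors of dimension greater than one agree, up to order and replacements $\zeta\mapsto\zeta^{-1}$.*

*Proof.* Give each product the $K$-matrix from Proposition 5.5. Appending a factor $W_0(\zeta)$ leaves a standard product unchanged, and multiplies its $K$-matrix by $u-\theta(\zeta)$. So we may assume that the two $K$-matrices correspond. Then the two products have the same $n$, $g$ and $\Delta$.

Take commuting indeterminates $\xi_c$, $c\in\mathbb C$. For $W=W_d(\zeta)$ define the linear form
$$\chi_W=\sum_{j=0}^d\xi_{\theta(\zeta q^{d-2j})}.$$
View the product as a module over the polynomial ring whose variables act as the coefficients of $g$. By Proposition 5.5 it has a finite filtration with one layer for each term $\xi_{c_1}\cdots\xi_{c_n}$ in the expansion of $\prod_j\chi_{W^{(j)}}$. This layer is a copy of $M$ on which $g=(u+C)\prod_i(u-c_i)$.

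Since $C^\pm$ are bijective, $M$ is free of rank two over $\mathbb C[C]$. So the layer is supported with rank two on a line, and the line determines the multiset $\{c_i\}$. Localizing at these lines shows that the two products have the same $\prod_j\chi_{W^{(j)}}$. By unique factorization, their factors can be matched so that corresponding forms are proportional.

The form $\chi_W$ determines $d$ and $\zeta^{\pm1}$, since the sum of its subscripts is $[d+1]\theta(\zeta)$. Its nonzero coefficients are $1$ or $2$. They all equal $2$ only if $W=W_{2e-1}(\epsilon)$ with $\epsilon=\pm1$ and $e\ge1$. In that case $\chi_W$ is twice the form of $W_{e-1}(\epsilon q^{\pm e})$. Call the former a *full* factor and the latter a *half* factor, of sign $\epsilon$ and size $e$. The only remaining ambiguity is between full and half factors of the same sign and size.

Fix $\epsilon$. The half factors of sign $\epsilon$ are exactly the factors with an end equal to $\epsilon$. So the multiplicity of $2\epsilon$ as a root of $\Delta$ is their number, plus its multiplicity as a root of $\Delta_M$. The latter is zero if there is a full factor of sign $\epsilon$, since $\epsilon$ lies in its string. If one product had more full factors of sign $\epsilon$ than the other, then it would have fewer half factors, and the multiplicities in $\Delta$ would differ. So the numbers of full factors agree.

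By Definition 11.1, a half factor comes after each full factor of the same sign, and therefore does not exceed it in size. So in both products the full factors are those of largest size. This proves the assertion about evaluation factors.

By (3.2) and Lemma 9.2, reordering the evaluation factors or inverting their parameters does not change the composition factors. So we may assume that the two products have identical evaluation factors. Cancel these by Theorem 6.1. ∎

**Proposition 11.3.** *Let $M$ be an Askey–Wilson module. Put*
$$T=M\otimes W_1(m_1)\otimes\cdots\otimes W_1(m_\ell),\qquad P=\prod_{i=1}^\ell(y-\theta(m_i)).$$
*If $P$ is coprime to $\Delta_M$, then for any choice of $W_P$, one composition factor of $T$ is $M\otimes W_P$. Apart from this one, and in all cases, every composition factor of $T$ has the form $M'\otimes W_{P'}$, with $P'$ coprime to $\Delta_{M'}$ and $\deg P'<\ell$.*

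*Proof.* We use induction on $\ell$. The composition factors are unchanged if we permute or invert the $m_i$.

Suppose that $P$ is not coprime to $\Delta_M$. We may assume that $\Delta_M(\theta(m_1))=0$. Apply Lemma 10.3 and induction.

Suppose that $P$ is coprime to $\Delta_M$. We may assume that the multiset $\{m_i\}$ is the union of the strings in $W_P$. By (3.2), the product $\prod_i[W_1(m_i)]$ equals $[W_P]$ plus a sum of classes of subquotients of shorter products of two-dimensional evaluation modules. Apply induction to these. ∎

*Proof of Theorem 1.2.* We saw below Definition 11.1 that $M\otimes W_P$ is irreducible and bi-infinite, with the stated multiplicity. By Proposition 11.2 it determines $P$ and the isomorphism class of $M$. In particular it is not isomorphic to a standard product $M'\otimes W_{P'}$ with $\deg P'<\deg P$. So by Proposition 11.3 it does not depend on the choices made in defining $W_P$.

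Let $V$ be bi-infinite. By Propositions 9.3 and 10.2 and induction on the multiplicity, $V$ embeds in a module $T$ as in Proposition 11.3. So $V$ has the required form. ∎

*Proof of Corollary 1.3.* On a bi-infinite module $B^+$ is injective, so $B$ has no eigenvector.

Next consider $L(a,\mathbf m)$ for a datum of degree $N\ge1$ with no resonant pair. By Lemma 7.2, its $\theta(aq^{2n})$-eigenspace is spanned by the monomials of degree $n$ in the $N$ commuting coefficients of $g^+$, applied to the highest weight vector. By Proposition 8.4 these vectors form a basis. So each of the $N$ coefficients acts injectively. On each eigenspace $B^+$ is a nonzero multiple of the first one. Hence $B$ has no eigenvector.

Finally, suppose that $\sum_jv_j\otimes x^j$ is an eigenvector for $B$ in $V\otimes W_d(\zeta)$. By (3.1), the span of the $v_j$ is $B$-invariant, so $B$ has an eigenvector in $V$. Therefore, by Theorem 1.1, $B$ has no eigenvector in any semi-infinite module. ∎
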